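\documentclass[11pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,stmaryrd,mathpartir,tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\heading}[1]{\medskip\noindent\textbf{#1}\ }
\newcommand{\ih}{\emph{i.h.}}
\newcommand{\VSC}{\ensuremath{\mathrm{VSC}}}
\newcommand{\VSCne}{\ensuremath{\mathrm{VSC}_{\mathrm{ne}}}}
\newcommand{\UCBV}{\ensuremath{\mathrm{UCBV}^{\bullet}}}
\newcommand{\sysV}{\mathcal{V}}
\newcommand{\sysU}{\mathcal{U}}
\newcommand{\fA}{\mathcal{A}}
\newcommand{\fS}{\mathcal{S}}
\newcommand{\HA}[1]{\mathsf{HA}_{#1}}
\newcommand{\St}[1]{\mathsf{St}_{#1}}
\newcommand{\fv}[1]{\mathsf{fv}(#1)}
\newcommand{\dom}[1]{\mathsf{dom}(#1)}
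\newcommand{\es}[2]{[#1\backslash #2]}
\newcommand{\ms}[2]{\{#1:=#2\}}
\newcommand{\cL}{\mathtt{L}}
\newcommand{\cW}{\mathtt{W}}
\newcommand{\id}{\mathtt{I}}
\newcommand{\db}{\mathsf{db}}
\newcommand{\sv}{\mathsf{sv}}
\newcommand{\svne}{\mathsf{svne}}
\newcommand{\lsv}{\mathsf{lsv}}
\newcommand{\subk}[2]{\mathsf{sub}_{(#1,#2)}}
\newcommand{\napp}{\overline{@}}
\newcommand{\tys}{\mathbf{s}}
\newcommand{\emp}{[\,]}
\newcommand{\sem}[2]{\llbracket #1\rrbracket_{#2}}
\newcommand{\letin}[2]{\mathsf{let}\ #1\Leftarrow #2\ \mathsf{in}\ }
\newcommand{\dvg}{{\uparrow}}
\newcommand{\Ty}[1]{\mathsf{Ty}(#1)}
\newcommand{\rn}[1]{\textup{\textsc{#1}}}

\begin{document}

\title[A Short Proof for Useful Call-by-Value]
{A Short Proof of the Quantitative Characterisation of Useful Call-by-Value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barenbaum, Kesner and Milicich proved that five properties of a term coincide:
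termination in the Value Substitution Calculus, in its non-erasing variant and
in \emph{useful call-by-value}, and typability in each of two
\emph{non-idempotent intersection type systems}, $\sysV$ and $\sysU$. They also
proved that tight derivations in $\sysU$ count useful steps exactly.

We give a short, self-contained proof of both results. We replace the free
variables of a term by a constant that absorbs its arguments, and run the
resulting closed term on a deterministic evaluator with four rules. Each of the
five properties says that this run halts, and both the step counts and the tight
counters equal its cost. The proof never moves a typing derivation along a
reduction step, and it needs no confluence result.
\end{abstract}

\maketitle

\section{Introduction}

An implementation that shares subterms must decide when to copy them.
\emph{Useful evaluation}, due to Accattoli and Dal Lago~\cite{ADL14} and adapted
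to call-by-value by Accattoli and Sacerdoti Coen~\cite{AC15}, makes a copy only
if the copy leads to a function call. This decision depends on the context, so
it takes an argument to see that the optimisation preserves termination.
Equivalences of this kind have been obtained by rewriting~\cite{AG16,AW24} and,
following Kesner~\cite{Kes16}, by finding a type system that characterises
termination in both of the calculi being compared.

\heading{The Known Results.}
Barenbaum, Kesner and Milicich~\cite{BKM26b}, extending their conference
paper~\cite{BKM26a}, take the second route. They consider three calculi on open
terms: the Value Substitution Calculus \VSC~\cite{AP12}, a non-erasing variant
\VSCne, and the useful calculus \UCBV~\cite{BKM25}. They also consider two
non-idempotent intersection type systems: system $\sysV$~\cite{BKRV20} and their
own system $\sysU$, which has counters and \emph{tight} derivations in the style
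of~\cite{AGK18}. They prove the following.
\begin{itemize}
\item \textbf{(Equivalence)} For every term, $\sysV$-typability,
$\sysU$-typability, and termination in \VSC, in \VSCne\ and in \UCBV\ are
equivalent.
\item \textbf{(Exactness)} The counters of a tight derivation are the numbers of
application steps and substitution steps in a \UCBV-evaluation, and every
terminating term has such a derivation.
\end{itemize}

\heading{Motivation and Goal.}
Their proof goes through four characterisation theorems, for the pairs
$(\sysV,\VSC)$, $(\sysV,\VSCne)$, $(\sysU,\VSCne)$ and $(\sysU,\UCBV)$. The
first is imported from~\cite{BKRV20}. Each of the others needs a substitution
lemma, an anti-substitution lemma, subject reduction, subject expansion, and a
typing of normal forms. The treatment of \UCBV\ also uses the diamond property,
an inductive description of normal forms, and an analysis of their tight
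derivations.

Our goal is to separate the two sources of complexity, which are the contextual
rules of \UCBV\ and the bookkeeping of types. We compare the calculi and the
type systems with one evaluator for closed terms, and never with each other
(Figure~\ref{fig:plan}). The evaluator rests on two observations.
\begin{enumerate}
\item For termination and step counts, the shape of a term stuck on a free
variable is irrelevant. A single constant $\star$, which returns itself when
applied, can stand for all such terms.
\item Useful evaluation performs one substitution step for each variable through
which an abstraction passes on its way to a call. We therefore give each
abstraction a label, raise the label whenever the abstraction replaces a
variable, and charge it \emph{only when the abstraction is called}.
\end{enumerate}
Thus the evaluator substitutes eagerly, but pays only for useful substitutions.

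\begin{figure}[t]
\centering
\begin{tikzpicture}[>=latex]
\node[draw,rounded corners] (c) at (0,0) {Convergence};
\node (a1) at (-4.6,1) {\VSC};
\node (a2) at (-4.6,0) {\VSCne};
\node (a3) at (-4.6,-1) {\UCBV};
\node (b1) at (4.6,.7) {System $\sysV$};
\node (b2) at (4.6,-.7) {System $\sysU$};
\foreach \n in {a1,a2,a3,b1,b2} \draw[<->] (c) -- (\n);
\node at (-2.3,1.2) {\small Section~\ref{sec:termination}};
\node at (2.3,1.2) {\small Section~\ref{sec:typability}};
\end{tikzpicture}
\caption{The calculi and the type systems meet only in the evaluator}
\label{fig:plan}
\end{figure}

\heading{Origins of the Ingredients.}
The constant $\star$ is an accumulator in the sense of Gr\'egoire and
Leroy~\cite{GL02} whose contents have been forgotten. Closing a term with values
that absorb arguments is familiar from the study of potential
valuability~\cite{PR99,AP12}. Our labels are an operational reading of the
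variable rule of system $\sysU$. Equations between costs that are stable under
contexts are in the spirit of Sands~\cite{San95}, and de Carvalho~\cite{dC18}
already compares derivations with runs of a machine. Our soundness proof is the
reducibility method~\cite{Tai67,Kri93} with weights, as in the quantitative
realisability of Dal Lago and Hofmann~\cite{DLH11} and Brunel~\cite{Bru15},
except that our weights give equalities instead of bounds. The case analysis in
Proposition~\ref{prop:nf} follows the description of normal forms
in~\cite{BKM25}. What we contribute is the labelled evaluator and the proof
built around it. No result of these works is assumed.

\heading{Contributions and Structure of the Paper.}
Section~\ref{sec:prelim} gives the definitions, and Section~\ref{sec:evaluator}
introduces the evaluator. Section~\ref{sec:termination}, which mentions no
types, shows that termination in each calculus means convergence of the
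evaluator. Section~\ref{sec:typability}, which mentions no reduction steps,
shows the same for typability in each system. Both (Equivalence) and (Exactness)
follow in Section~\ref{sec:main}. Appendix~\ref{app:frames}, which the main
proof does not use, extends the counting to arbitrary frames.

\section{Preliminaries}
\label{sec:prelim}

This section fixes the three calculi and the two type systems. Up to notation,
they are those of~\cite{BKM26b}.

\subsection{The Calculi \texorpdfstring{\VSC\ and \VSCne}{VSC and VSCne}}

The syntax is as follows.
\[
\begin{array}{rrcl}
\text{\defn{(Terms)}} & t,u,r &::=& x \mid \lambda x.t \mid t\,u \mid t\es xu\\
\text{\defn{(Values)}} & v &::=& x \mid \lambda x.t\\
\text{\defn{(Substitution contexts)}} & \cL &::=& \Diamond \mid \cL\es xt\\
\text{\defn{(Weak contexts)}} & \cW &::=&
  \Diamond \mid \cW\,t \mid t\,\cW \mid \cW\es xt \mid t\es x{\cW}
\end{array}
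\]
The \defn{closure} $t\es xu$ binds $x$ in $t$. Plugging is written $t\cL$ and
$\cW\langle t\rangle$, and may capture variables. Capture-avoiding substitution
is written $t\ms xu$. We work up to $\alpha$-conversion and always choose bound
variables fresh. We put $\id:=\lambda x.x$ and
$\Omega:=(\lambda x.x\,x)(\lambda x.x\,x)$. Consider the rules
\[
\begin{array}{rlll}
(\lambda x.t)\cL\,u &\to_{\db}& t\es xu\cL\\
t\es x{v\cL} &\to_{\sv}& t\ms xv\cL\\
t\es x{v\cL} &\to_{\svne}& t\ms xv\es xv\cL & \text{if } x\in\fv t.
\end{array}
\]
The calculus \VSC\ is the closure of $\db$ and $\sv$ under weak contexts, and
\VSCne\ is that of $\db$ and $\svne$. In any calculus, a term is
\defn{terminating} if it has no infinite reduction sequence, and
\defn{weakly terminating} if it has an \defn{evaluation}, that is, a reduction
sequence to a normal form.

\subsection{The Calculus \texorpdfstring{\UCBV}{UCBV}}

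Let $\fA$ and $\fS$ range over finite sets of variables, called \defn{frames}.
\defn{Hereditary abstractions} $\HA\fA$ and \defn{structures} $\St\fS$ are
defined inductively.
\begin{itemize}
\item $\HA\fA$ contains the variables of $\fA$ and all abstractions. For
$x\notin\fA$, it contains $t\es xu$ if $t\in\HA\fA$, or if
$t\in\HA{\fA\cup\{x\}}$ and $u\in\HA\fA$.
\item $\St\fS$ contains the variables of $\fS$, and $t\,u$ whenever
$t\in\St\fS$. For $x\notin\fS$, it contains $t\es xu$ if $t\in\St\fS$, or if
$t\in\St{\fS\cup\{x\}}$ and $u\in\St\fS$.
\end{itemize}
Every hereditary abstraction has the form $v\cL$.

A \defn{step kind} $\rho$ is $\db$, $\lsv$, or $\subk xv$ with $x\notin\fv v$.
The first two have no free variables, and $\fv{\subk xv}=\{x\}\cup\fv v$. A
\defn{flag} $\mu$ is $@$ (applied) or $\napp$ (not applied).
Figure~\ref{fig:ucbv} defines the relations $\to_{\rho,\fA,\fS,\mu}$. A term is
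\defn{$(\fA,\fS,\mu)$-irreducible} if it has no step \emph{of any kind} with
these parameters.

\begin{figure}[t]
\small
\begin{mathpar}
\inferrule*[right=db]{ }
 {(\lambda x.t)\cL\,u \to_{\db,\fA,\fS,\mu} t\es xu\cL}
\and
\inferrule*[right=sub]{x\in\fA}{x \to_{\subk xv,\fA,\fS,@} v}
\and
\inferrule*[right=lsv]
 {t \to_{\subk xv,\fA\cup\{x\},\fS,\mu} t' \\ x\notin\fA\cup\fS \\ v\cL\in\HA\fA}
 {t\es x{v\cL} \to_{\lsv,\fA,\fS,\mu} t'\es xv\cL}
\and
\inferrule*[right=appL]{t \to_{\rho,\fA,\fS,@} t'}
 {t\,u \to_{\rho,\fA,\fS,\mu} t'\,u}
\and
\inferrule*[right=appR]{t\in\St\fS \\ u \to_{\rho,\fA,\fS,\napp} u'}
 {t\,u \to_{\rho,\fA,\fS,\mu} t\,u'}
\and
\inferrule*[right=esR]{u \to_{\rho,\fA,\fS,\napp} u'}
 {t\es xu \to_{\rho,\fA,\fS,\mu} t\es x{u'}}
\and
\inferrule*[right=esLA]
 {t \to_{\rho,\fA\cup\{y\},\fS,\mu} t' \\ u\in\HA\fA \\ y\notin\fA\cup\fS\cup\fv\rho}
 {t\es yu \to_{\rho,\fA,\fS,\mu} t'\es yu}
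\and
\inferrule*[right=esLS]
 {t \to_{\rho,\fA,\fS\cup\{y\},\mu} t' \\ u\in\St\fS \\ y\notin\fA\cup\fS\cup\fv\rho}
 {t\es yu \to_{\rho,\fA,\fS,\mu} t'\es yu}
\end{mathpar}
\caption{The rules of \UCBV}
\label{fig:ucbv}
\end{figure}

\defn{Primary $(\fA,\fS)$-reduction} consists of the $\db$- and $\lsv$-steps
with parameters $(\fA,\fS,\napp)$. The frame $\fA$ lists the variables that the
context binds to abstractions, so it is empty for a whole program. Accordingly,
\defn{\UCBV-reduction} from $t$ is primary $(\emptyset,\fS)$-reduction, for an
arbitrary fixed $\fS\supseteq\fv t$. None of the three calculi creates free
variables.

\begin{rem}
\label{rem:sub}
A $\subk xv$-step is derived from rule \rn{sub} by congruence rules. These
rules require only that $x$ and $v$ avoid the binders crossed, which can be
renamed, and they change the frames only by these binders. Hence, if $t$ has
such a step with parameters $(\fA,\fS,\mu)$, then
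\begin{enumerate}
\item $x\in\fA$ and $x\in\fv t$;
\item $t$ has a $\subk x{v'}$-step with the same parameters, for every value
$v'$ with $x\notin\fv{v'}$.
\end{enumerate}
\end{rem}

\begin{exa}
\label{exa:running}
We borrow the running example of~\cite{BKM26b}. The term
$t_0:=(x\,z)\es x{y\es y\id}$ has a \UCBV-evaluation with one $\db$-step and two
$\lsv$-steps:
\[
t_0 \to_{\lsv} (y\,z)\es xy\es y\id \to_{\lsv} (\id\,z)\es xy\es y\id
\to_{\db} x'\es{x'}z\es xy\es y\id .
\]
\end{exa}

\subsection{The Type Systems \texorpdfstring{$\sysV$ and $\sysU$}{V and U}}

Square brackets denote finite multisets, and $\alpha$ ranges over base types.
The grammars below let us present the two systems together.
\[
\begin{array}{rll}
 & \text{System }\sysV & \text{System }\sysU\\[2pt]
\text{\defn{(Types)}} & \sigma ::= \alpha \mid T \mid T\to\sigma\quad & \sigma ::= T\\
\text{\defn{(Value types)}} & T ::= [\sigma_i]_{i\in I}
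   & T ::= \tys \mid [T_i^?\to\sigma_i]_{i\in I}\\
\text{\defn{(Optional types)}} & T^? ::= T & T^? ::= \bot \mid T
\end{array}
\]
The sum $+$ of two multisets is their union. In $\sysV$, the symbol $\bot$
stands for $\emp$, and $\ll$ is equality. In $\sysU$, we let $\bot$ be neutral
for $+$ and put $\tys+\tys=\tys$; the sum of $\tys$ and a multiset is undefined.
The \defn{tight} types of $\sysU$ are $\tys$ and $\emp$, and $T^?\ll T$ means
that either $T^?=T$, or $T^?=\bot$ and $T$ is tight. We write $|T|$ for the
cardinality of a multiset $T$, and put $|\tys|=0$.

An \defn{environment} $\Gamma$ maps variables to optional types, with
$\dom\Gamma:=\{x\mid\Gamma(x)\neq\bot\}$ finite. Environments are added
pointwise, and the notation $\Gamma;x:T^?$ presupposes $x\notin\dom\Gamma$. The
rules are in Figure~\ref{fig:types}, and apply when the sums in them are
defined. System $\sysU$ has all five rules, and its judgements carry
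\defn{counters} $n=(m,e)\in\mathbb N^2$, which do not restrict derivability.
System $\sysV$ has neither \rn{appP} nor counters. A derivation of
$\Gamma\vdash^n t:T$ in $\sysU$ is \defn{tight} if $T$ and all $\Gamma(x)$ with
$x\in\dom\Gamma$ are tight.

\begin{figure}[t]
\small
\begin{mathpar}
\inferrule*[right=var]{ }{x:T\vdash^{(0,|T|)} x:T}
\and
\inferrule*[right=abs]{(\Gamma_i;x:T_i^?\vdash^{n_i} t:\sigma_i)_{i\in I}}
 {+_{i\in I}\Gamma_i\vdash^{\sum_i n_i}\lambda x.t:[T_i^?\to\sigma_i]_{i\in I}}
\and
\inferrule*[right=appC]
 {\Gamma\vdash^{n_1} t:[T^?\to\sigma] \\ T^?\ll T \\ \Delta\vdash^{n_2} u:T}
 {\Gamma+\Delta\vdash^{n_1+n_2+(1,0)} t\,u:\sigma}
\and
\inferrule*[right=appP]
 {\Gamma\vdash^{n_1} t:\tys \\ T\text{ tight} \\ \Delta\vdash^{n_2} u:T}
 {\Gamma+\Delta\vdash^{n_1+n_2} t\,u:\tys}
\and
\inferrule*[right=es]
 {\Gamma;x:T^?\vdash^{n_1} t:\sigma \\ T^?\ll T \\ \Delta\vdash^{n_2} u:T}
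 {\Gamma+\Delta\vdash^{n_1+n_2} t\es xu:\sigma}
\end{mathpar}
\caption{The rules of systems $\sysV$ and $\sysU$}
\label{fig:types}
\end{figure}

\section{The Evaluator}
\label{sec:evaluator}

We now define the evaluator and record the equations through which it is used.

\heading{Costs and Answers.}
We shall count both kinds of steps, or only applications, or nothing. To do so
with one definition, fix a \defn{precision} $d\in\{0,1,2\}$. \defn{Costs}
$c,k,w$ range over $\mathbb N^d$. The \defn{prices} $p$ of an application and
$q$ of a substitution are $(1,0)$ and $(0,1)$, truncated to their first $d$
coordinates. So $p=1$ and $q=0$ if $d=1$, and every cost is $0$ if $d=0$.
\[
\text{\defn{(Extended terms)}}\qquad
P,Q,R ::= x \mid \star \mid \lambda^k x.P \mid P\,Q \mid P\es xQ
\]
The cost $k$ is the \defn{label} of the abstraction. Terms are the extended
terms without $\star$ whose labels are all $0$. An \defn{answer} $a,b$ is either
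$\star$ or a closed abstraction. We put $\star^{+k}:=\star$ and
$(\lambda^{k'}x.P)^{+k}:=\lambda^{k'+k}x.P$. Closed extended terms are evaluated
by four rules:
\begin{mathpar}
\inferrule*[right=ans]{ }{a\Downarrow^0 a}
\and
\inferrule*[right=bind]{Q\Downarrow^{c} b \\ P\ms x{b^{+q}}\Downarrow^{c'} a}
 {P\es xQ\Downarrow^{c+c'} a}
\\
\inferrule*[right=call]{P\Downarrow^{c}\lambda^k x.R \\ R\es xQ\Downarrow^{c'} a}
 {P\,Q\Downarrow^{c+p+k+c'} a}
\and
\inferrule*[right=absorb]{P\Downarrow^{c}\star \\ Q\Downarrow^{c'} b}
 {P\,Q\Downarrow^{c+c'}\star}
\end{mathpar}
The rules are deterministic. The \defn{outcome} of $P$ is $(c,a)$ if
$P\Downarrow^c a$, and $\dvg$ if there is no such pair. We write $a\cdot b$ for
the outcome of the application $a\,b$.

\heading{Open Terms.}
A \defn{valuation} $\eta$ maps all variables to answers. For a term $t$, let
$t\eta$ be obtained by replacing each free variable $x$ with $\eta(x)^{+q}$, and
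let $\sem t\eta$ be the outcome of $t\eta$. Let $\eta_\star$ be the valuation
with constant value $\star$. We say that $t$ \defn{converges} if
$\sem t{\eta_\star}\neq\dvg$.

Labels and costs never decide which rule applies. So a closed extended term has
an outcome other than $\dvg$ exactly when its unlabelled version does at $d=0$.
In particular, convergence does not depend on $d$. \defn{The cost} of a
convergent term $t$ is the first component of $\sem t{\eta_\star}$ at $d=2$.

\begin{exa}
In the term $t_0$ of Example~\ref{exa:running}, the subterm $y\es y\id$
evaluates to $\id^{+q}$ at no cost. The body then becomes $\id^{+2q}\,\star$,
and this call costs $p+2q$. So $t_0$ has cost $(1,2)$.
\end{exa}

\heading{Equations.}
We charge a cost to an outcome, and sequence outcomes, as follows:
\[
\begin{array}{l@{\qquad}l}
k+(c,a):=(k+c,a) & \letin a{(c,b)}f(a):=c+f(b)\\
k+\dvg:=\dvg & \letin a{\dvg}f(a):=\dvg .
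\end{array}
\]
Since addition is commutative, charges move freely:
\begin{equation}
\label{eq:move}
\letin a{k+o}f(a)\;=\;k+\big(\letin ao f(a)\big)\;=\;\letin ao\big(k+f(a)\big).
\end{equation}
The four evaluation rules give:
\begin{align}
\sem v\eta &= (0,v\eta) \label{eq:val}\\
\sem{t\es xu}\eta &= \letin b{\sem u\eta}\sem t{\eta[x\mapsto b]} \label{eq:es}\\
\sem{t\,u}\eta &= \letin a{\sem t\eta}\letin b{\sem u\eta}a\cdot b \label{eq:app}\\
((\lambda x.t)\eta)^{+k}\cdot b &= p+k+\sem t{\eta[x\mapsto b]}
 \qquad\text{and}\qquad \star\cdot b=(0,\star). \label{eq:call}
\end{align}

\begin{lem}[Contexts]
\label{lem:ctx}
\leavevmode
\begin{enumerate}
\item If $\sem t\eta=k+\sem{t'}\eta$ for all $\eta$, then
$\sem{\cW\langle t\rangle}\eta=k+\sem{\cW\langle t'\rangle}\eta$ for all $\eta$.
\item Given $\cL$ and $\eta$, either $\sem{r\cL}\eta=\dvg$ for all $r$, or there
are $c$ and $\eta'$ such that $\sem{r\cL}\eta=c+\sem r{\eta'}$ for all $r$,
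where $\eta'$ differs from $\eta$ only on variables bound by $\cL$.
\item If $\cL$ binds no free variable of $u$, then
$\sem{(\lambda x.t)\cL\,u}\eta=p+\sem{t\es xu\cL}\eta$.
\item If $\cL$ binds no free variable of $\lambda x.t$, then
$\sem{t\es x{v\cL}}\eta=\sem{t\es xv\cL}\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (1) follows by induction on $\cW$ from~\eqref{eq:move}, \eqref{eq:es}
and~\eqref{eq:app}, and item (2) by induction on $\cL$ from~\eqref{eq:es}. For
items (3) and (4), apply item (2). In its first alternative, all the outcomes in
question are $\dvg$. In the second, both sides of item (3) equal
$p+c+\big(\letin b{\sem u\eta}\sem t{\eta'[x\mapsto b]}\big)$, because
$u\eta=u\eta'$. Both sides of item (4) equal $c+\sem t{\eta'[x\mapsto v\eta']}$,
because $\eta$ and $\eta'$ agree on $\fv{\lambda x.t}$.
\end{proof}

\section{Characterisation of Termination through Convergence}
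\label{sec:termination}

In this section we show that each reduction step lowers the cost by exactly its
price (Propositions~\ref{prop:vsc} and~\ref{prop:ucbv}) and that normal forms
cost nothing (Proposition~\ref{prop:nf}). The first two statements are equations
between outcomes, so they can be read both forwards and backwards along a
reduction.

\heading{Steps in \VSC\ and \VSCne.}
Here we count only applications.

\begin{prop}[Price of a Step in \VSC\ and \VSCne]
\label{prop:vsc}
Let $d=1$. If $t\to_{\db}t'$, then $\sem t\eta=1+\sem{t'}\eta$. If
$t\to_{\sv}t'$ or $t\to_{\svne}t'$, then $\sem t\eta=\sem{t'}\eta$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:ctx}(1) it suffices to treat steps at the root, and the case
of $\db$ is Lemma~\ref{lem:ctx}(3). For the other rules we may assume
$\cL=\Diamond$, by Lemma~\ref{lem:ctx}(4) and because $\cL$ is a weak context.
Since $q=0$, the closed terms $r(\eta[x\mapsto v\eta])$ and $(r\ms xv)\eta$ are
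identical. So~\eqref{eq:val} and~\eqref{eq:es} give
\[
\sem{r\es xv}\eta=\sem{r\ms xv}\eta=\sem{r\ms xv\es xv}\eta,
\]
where the second equality holds because $x$ is not free in $r\ms xv$.
\end{proof}

\begin{lem}[Substitution Steps Terminate]
\label{lem:sv}
Neither $\to_{\sv}$ nor $\to_{\svne}$ has an infinite sequence.
\end{lem}

\begin{proof}
Consider only closures that are not under an abstraction. A value has none, so
an $\sv$-step lowers their number by one. For $\svne$, count only the
\emph{live} ones, namely those $r\es yu$ with $y\in\fv r$. The step
$t\es x{v\cL}\to t\ms xv\es xv\cL$ kills the closure on $x$ and changes the
status of no other. Indeed, the binders in $t$ bind nothing in $v$, those in
$\cL$ bind nothing in $t$, and the two sides have the same free variables.
\end{proof}

\heading{Steps in \UCBV.}
We first interpret the parameters of a step. A valuation \defn{respects} $\fA$
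if it maps every variable of $\fA$ to an abstraction.

\begin{lem}[Hereditary Abstractions]
\label{lem:ha}
If $t\in\HA\fA$, $\eta$ respects $\fA$ and $\sem t\eta=(c,a)$, then
$a\neq\star$.
\end{lem}

\begin{proof}
By induction on $t\in\HA\fA$. For values, use~\eqref{eq:val}. For $t=r\es xu$,
by~\eqref{eq:es}, $a$ is the answer of $\sem r{\eta[x\mapsto b]}$, where $b$ is
the answer of $\sem u\eta$. The valuation $\eta[x\mapsto b]$ respects $\fA$, as
$x\notin\fA$. If $u\in\HA\fA$, it also respects $\fA\cup\{x\}$, by the \ih\ for
$u$. So the \ih\ for $r$ applies under either clause for closures.
\end{proof}

An abstraction in applied position is going to be called, so its label can be
paid in advance. We therefore put
\[
(c,\lambda^k x.P)^{@}:=(c+k,\lambda^0x.P),
\]
and $o^\mu:=o$ for every other outcome $o$ and flag $\mu$. Then
$(k+o)^\mu=k+o^\mu$. Moreover, \eqref{eq:app} remains true with $\sem t\eta^{@}$
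in place of $\sem t\eta$, since
$(\lambda^kx.P)\cdot b=k+(\lambda^0x.P)\cdot b$.

\begin{prop}[Price of a Step in \UCBV]
\label{prop:ucbv}
Let $t\to_{\rho,\fA,\fS,\mu}t'$ and let $\eta$ respect $\fA$. Put $k=p$ if
$\rho=\db$, and $k=q$ if $\rho=\lsv$. If $\rho=\subk xv$, assume that $k$ is a
cost with $x\eta=(v\eta)^{+k}$. Then
\[
\sem t\eta^{\mu}=k+\sem{t'}\eta^{\mu}.
\]
\end{prop}

\begin{proof}
By induction on the derivation of the step, for all $\eta$ and $k$.
\begin{itemize}
\item \rn{db}. This is Lemma~\ref{lem:ctx}(3).

\item \rn{sub}. Here $t=x\in\fA$, $t'=v$ and $\mu=@$. So $x\eta$ is an
abstraction, and it is $v\eta$ with its label raised by $k$. The flag $@$
charges this difference.

\item \rn{lsv}. Here $t=r\es x{v\cL}$ and $t'=r'\es xv\cL$, where
$v\cL\in\HA\fA$ and $r\to_{\subk xv,\fA\cup\{x\},\fS,\mu}r'$. By
Lemma~\ref{lem:ctx}(4), $\sem t\eta=\sem{r\es xv\cL}\eta$. Apply
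Lemma~\ref{lem:ctx}(2) to $\cL$. In the first alternative, both outcomes are
$\dvg$. In the second, put $b:=v\eta'$ and $\eta'':=\eta'[x\mapsto b]$, so that
\[
\sem t\eta=c+\sem r{\eta''},\qquad
\sem{t'}\eta=c+\sem{r'}{\eta''},\qquad
\sem{v\cL}\eta=(c,b).
\]
By Lemma~\ref{lem:ha}, $b\neq\star$. As $\cL$ binds no variable of $\fA$, the
valuation $\eta''$ respects $\fA\cup\{x\}$. As $x\notin\fv v$, we have
$x\eta''=b^{+q}=(v\eta'')^{+q}$. The \ih\ now gives
$\sem r{\eta''}^\mu=q+\sem{r'}{\eta''}^\mu$.

\item \rn{appL}, \rn{appR}, \rn{esR}. Insert the \ih\ in~\eqref{eq:app}
or~\eqref{eq:es}, and move $k$ to the front by~\eqref{eq:move}. For \rn{appL},
use the version of~\eqref{eq:app} with the flag $@$.

\item \rn{esLA}, \rn{esLS}. Here $t=r\es yu$ and $t'=r'\es yu$. If
$\sem u\eta=\dvg$, both outcomes are $\dvg$. Otherwise let $\sem u\eta=(c,b)$.
The valuation $\eta[y\mapsto b]$ respects $\fA$, and for \rn{esLA} it respects
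$\fA\cup\{y\}$ by Lemma~\ref{lem:ha}. The assumption on $k$ persists, as
$y\notin\fv\rho$. Conclude by the \ih\ for this valuation
and~\eqref{eq:es}.\qedhere
\end{itemize}
\end{proof}

\heading{Normal Forms.}
One statement serves all three calculi. A valuation \defn{matches} $(\fA,\fS)$
if it respects $\fA$ and maps every variable of $\fS$ to $\star$.

\begin{prop}[Irreducible Terms Cost Nothing]
\label{prop:nf}
Let $t$ be $(\fA,\fS,\mu)$-irreducible with $\fv t\subseteq\fA\cup\fS$, and let
$\eta$ match $(\fA,\fS)$. Then $\sem t\eta=(0,a)$, where either
\begin{enumerate}
\item[(i)] $a=\star$ and $t\in\St\fS$; or
\item[(ii)] $a\neq\star$, $t\in\HA\fA$, and if $\mu=@$ then $t$ has the form
$(\lambda y.t')\cL$.
\end{enumerate}
\end{prop}

\begin{proof}
By induction on $t$.
\begin{itemize}
\item A variable of $\fS$ satisfies (i), and an abstraction satisfies (ii). A
variable of $\fA$ satisfies (ii), since rule \rn{sub} excludes $\mu=@$.

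\item $t=r\,u$. By \rn{appL}, $r$ is $(\fA,\fS,@)$-irreducible. It cannot
satisfy (ii), because then \rn{db} would apply to $t$. So $r\in\St\fS$ and
$\sem r\eta=(0,\star)$. By \rn{appR}, $u$ is $(\fA,\fS,\napp)$-irreducible, so
$\sem u\eta=(0,b)$ for some $b$. Hence $t$ satisfies (i).

\item $t=r\es xu$. By \rn{esR} and the \ih, $\sem u\eta=(0,b)$. If $b=\star$,
then $u\in\St\fS$ and we put $(\fA',\fS'):=(\fA,\fS\cup\{x\})$. Otherwise
$u\in\HA\fA$ and we put $(\fA',\fS'):=(\fA\cup\{x\},\fS)$. In both cases
$\eta[x\mapsto b]$ matches $(\fA',\fS')$.

We check, using Remark~\ref{rem:sub}, that $r$ is $(\fA',\fS',\mu)$-irreducible.
A $\db$- or $\lsv$-step of $r$ would lift to $t$ by \rn{esLA} or \rn{esLS}. So
would a $\subk yv$-step with $y\neq x$, once $v$ is changed to $\id$. A
$\subk xv$-step would force $x\in\fA'$, hence $u\in\HA\fA$ and $u=v'\cL$.
Changing $v$ to $v'$, we could then apply \rn{lsv} to $t$.

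So the \ih\ gives $\sem t\eta=\sem r{\eta[x\mapsto b]}=(0,a)$. The clauses for
closures in the definitions of $\mathsf{St}$ and $\mathsf{HA}$ carry (i) or (ii)
from $r$ and $(\fA',\fS')$ to $t$ and $(\fA,\fS)$.\qedhere
\end{itemize}
\end{proof}

\begin{thm}[Convergence Characterises Termination]
\label{thm:termination}
In each of \VSC, \VSCne\ and \UCBV, a term is terminating if and only if it is
weakly terminating, if and only if it converges. If $t$ has a \UCBV-evaluation
with $m$ $\db$-steps and $e$ $\lsv$-steps, then the cost of $t$ is $(m,e)$.
\end{thm}

\begin{proof}
We use the valuation $\eta_\star$, which matches $(\emptyset,\fS)$. Suppose that
$t$ converges. By Proposition~\ref{prop:ucbv} with $d=2$, each \UCBV-step lowers
the cost by $(1,0)$ or $(0,1)$, so $t$ terminates in \UCBV. By
Proposition~\ref{prop:vsc}, a \VSC- or \VSCne-sequence from $t$ has finitely
many $\db$-steps, so it is finite by Lemma~\ref{lem:sv}.

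Termination implies weak termination. Finally, suppose that $t$ reduces to a
normal form $u$ in one of the calculi. Then $u$ is also \UCBV-normal. Indeed, by
Remark~\ref{rem:sub}(1), a \UCBV-step occurs in a weak context, at a $\db$-redex
or at a closure $r\es x{v\cL}$ with $x\in\fv r$, and these are redexes of \VSC\
and \VSCne. By the same remark, there are no $\mathsf{sub}$-steps when
$\fA=\emptyset$. So $u$ is $(\emptyset,\fS,\napp)$-irreducible, and
$\sem u{\eta_\star}=(0,a)$ by Proposition~\ref{prop:nf}. Reading
Proposition~\ref{prop:vsc} or~\ref{prop:ucbv} backwards from $u$, we see that
$t$ converges. For \UCBV\ we obtain $\sem t{\eta_\star}=(mp+eq,a)$, which is the
last claim.
\end{proof}

\section{Characterisation of Convergence through Typability}
\label{sec:typability}

We now relate the evaluator to $\sysV$ and $\sysU$, treating the two systems
together. All the counting is done in the soundness direction.

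\heading{Soundness.}
Let $d$ be arbitrary for system $\sysU$, and let $d=0$ for system $\sysV$.
Counters are read as costs by truncation, so \rn{var} contributes $|T|q$ and
\rn{appC} contributes $p$.

We define $a\Vdash^w\tau$, read ``$a$ \defn{realises} $\tau$ with \defn{weight}
$w$'', by induction on the type, arrow or optional type $\tau$. The weight is
the cost that is stored in $a$ and released when $a$ is used as $\tau$
prescribes.
\[
\begin{array}{lcl}
a\Vdash^w\bot,\quad a\Vdash^w\alpha &\text{iff}& w=0\\
a\Vdash^w\tys &\text{iff}& w=0\text{ and }a=\star\\
a\Vdash^w[\tau_i]_{i\in I} &\text{iff}&
  w=\sum_i w_i\text{ with }a\Vdash^{w_i}\tau_i\text{ for all }i\in I\\
a\Vdash^w\tau\to\sigma &\text{iff}&
  a^{+k}\cdot b\Vdash^{w+p+k+w'}\sigma
  \text{ for all }k,b,w'\text{ with }b\Vdash^{w'}\tau .
\end{array}
\]
Here, for an outcome $o$, we write $o\Vdash^w\sigma$ if $o=(c,a)$ and $w=c+w'$
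with $a\Vdash^{w'}\sigma$. Thus $\dvg$ realises nothing, and $o\Vdash^w\sigma$
implies $k+o\Vdash^{k+w}\sigma$. We write $\eta\Vdash^w\Gamma$ if
$w=\sum_{x\in\dom\Gamma}w_x$ with $\eta(x)\Vdash^{w_x}\Gamma(x)$ for each $x$.
Three facts can be read off the definition.
\begin{enumerate}
\item[(R1)] If $a\Vdash^w T_1^?+T_2^?$, then $w=w_1+w_2$ with
$a\Vdash^{w_i}T_i^?$. The same therefore holds for valuations and sums of
environments.
\item[(R2)] A tight type is realised only with weight $0$. Hence $a\Vdash^wT$
and $T^?\ll T$ imply $a\Vdash^wT^?$.
\item[(R3)] If $a\Vdash^wT$, then $a^{+q}\Vdash^{w+|T|q}T$. This is trivial if
$q=0$ or $T=\tys$. Otherwise $T$ is a multiset of arrows, and we use the clause
of each arrow with $q+k$ in place of $k$.
\end{enumerate}

\begin{prop}[Exact Adequacy]
\label{prop:adequacy}
If $\Gamma\vdash^nt:\sigma$ and $\eta\Vdash^w\Gamma$, then
$\sem t\eta\Vdash^{n+w}\sigma$.
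\end{prop}

\begin{proof}
By induction on the derivation, with the notation of Figure~\ref{fig:types}.
By~\eqref{eq:val}, the case \rn{var} is (R3). In the other cases, (R1) splits
$w$ into weights $w_i$, one for the environment contributed by each typing
premise.

For \rn{abs}, fix $i\in I$, a cost $k$, and $b\Vdash^{w'}T_i^?$. Then
$\eta[x\mapsto b]\Vdash^{w_i+w'}\Gamma_i;x:T_i^?$, so~\eqref{eq:call} and the
\ih\ give
\[
((\lambda x.t)\eta)^{+k}\cdot b\;=\;p+k+\sem t{\eta[x\mapsto b]}
\;\Vdash^{n_i+w_i+p+k+w'}\;\sigma_i .
\]
Thus $(\lambda x.t)\eta\Vdash^{n_i+w_i}T_i^?\to\sigma_i$, and we sum over $i$.

In the remaining three rules, the \ih\ for $u$ gives $\sem u\eta=(c_2,b)$ with
$b\Vdash^{w_2'}T$ and $c_2+w_2'=n_2+w_2$.
\begin{itemize}
\item \rn{es}. By (R2), $\eta[x\mapsto b]\Vdash^{w_1+w_2'}\Gamma;x:T^?$, so
$\sem t{\eta[x\mapsto b]}\Vdash^{n_1+w_1+w_2'}\sigma$ by the \ih\
Equation~\eqref{eq:es} adds $c_2$, giving the weight $n_1+n_2+w$.

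\item \rn{appC}. By the \ih, $\sem t\eta=(c_1,a)$ with
$a\Vdash^{w_1'}T^?\to\sigma$ and $c_1+w_1'=n_1+w_1$. By (R2) and the clause for
arrows with $k=0$, we have $a\cdot b\Vdash^{w_1'+p+w_2'}\sigma$.
Equation~\eqref{eq:app} adds $c_1+c_2$, giving the weight $n_1+n_2+p+w$.

\item \rn{appP}. By the \ih, $\sem t\eta=(n_1+w_1,\star)$, and $w_2'=0$ by (R2).
Hence $\sem{t\,u}\eta=(n_1+n_2+w,\star)$.\qedhere
\end{itemize}
\end{proof}

\begin{thm}[Soundness of $\sysV$ and $\sysU$]
\label{thm:sound}
A term that is typable in $\sysV$ or in $\sysU$ converges. If it has a tight
derivation with counters $(m,e)$, then its cost is $(m,e)$.
\end{thm}

\begin{proof}
Take $d=0$. Since $\star\cdot b=(0,\star)$, an induction on $\tau$ shows that
$\star$ realises every $\tau$. So $\eta_\star$ realises every environment, and
Proposition~\ref{prop:adequacy} gives $\sem t{\eta_\star}\neq\dvg$ for every
typable $t$.

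For a tight derivation of $\Gamma\vdash^{(m,e)}t:T$, take $d=2$. The answer
$\star$ realises $\tys$ and $\emp$ with weight $0$, so
$\eta_\star\Vdash^0\Gamma$. Hence $\sem t{\eta_\star}=(c,a)$ with
$a\Vdash^{w}T$ and $c+w=(m,e)$. By (R2), $w=0$.
\end{proof}

\heading{Completeness.}
Now let $d=0$, and drop labels and counters. We type extended terms by adding an
axiom for $\star$ with empty environment: $\vdash\star:\tys$ in $\sysU$, and
$\vdash\star:T$ for every value type $T$ in $\sysV$. By induction on
derivations, $\Gamma\vdash P:\sigma$ implies $\dom\Gamma\subseteq\fv P$. So
closed terms are typed in the empty environment.

Let $\Ty b$ be the set of types of an answer $b$. It consists of value types and
has two properties.
\begin{enumerate}
\item[(T1)] In $\sysV$, $\Ty b$ contains $\emp$. In $\sysU$, it contains a tight
type. For $\star$ this is the new axiom, and for an abstraction it is \rn{abs}
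without premises.
\item[(T2)] Finite sums of elements of $\Ty b\cup\{\bot\}$ are defined and
belong to this set. For $\star$ this is clear. For an abstraction, collect the
premises of several instances of \rn{abs} in one instance.
\end{enumerate}

\begin{lem}[Anti-Substitution for Answers]
\label{lem:anti}
If $\Gamma\vdash P\ms xb:\sigma$, then $\Gamma;x:T^?\vdash P:\sigma$ for some
$T^?\in\Ty b\cup\{\bot\}$.
\end{lem}

\begin{proof}
By induction on $P$. If $P=x$, then $\Gamma$ is empty and $\sigma\in\Ty b$, and
we use \rn{var} with $T^?=\sigma$. If $P$ is another variable or $\star$, take
$T^?=\bot$. Otherwise $P$ and $P\ms xb$ have the same root constructor. Apply
the \ih\ to each typing premise of the last rule, and apply that rule again. The
optional types obtained for $x$ are added, which (T2) permits.
\end{proof}

\begin{prop}[A Term Inherits the Types of its Answer]
\label{prop:inherit}
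If $P\Downarrow a$ and $\sigma\in\Ty a$, then $\vdash P:\sigma$.
\end{prop}

\begin{proof}
By induction on the evaluation, with the notation of its rules. The case
\rn{ans} is trivial.
\begin{itemize}
\item \rn{bind}. The \ih\ gives $\vdash P\ms xb:\sigma$. By
Lemma~\ref{lem:anti}, $x:T^?\vdash P:\sigma$ with $T^?\in\Ty b\cup\{\bot\}$.
Choose $T\in\Ty b$ with $T^?\ll T$, using (T1) if $T^?=\bot$. The \ih\ gives
$\vdash Q:T$, and \rn{es} concludes.

\item \rn{call}. The \ih\ gives $\vdash R\es xQ:\sigma$. This judgement comes
from premises $x:T^?\vdash R:\sigma$ and $\vdash Q:T$ with $T^?\ll T$. So
$[T^?\to\sigma]\in\Ty{\lambda x.R}$. The \ih\ gives $\vdash P:[T^?\to\sigma]$,
and \rn{appC} concludes.

\item \rn{absorb}. In $\sysU$ we have $\sigma=\tys$. By the \ih\ and (T1), $P$
has type $\tys$ and $Q$ has a tight type, so \rn{appP} concludes. In $\sysV$,
the \ih\ and (T1) give $\vdash P:[\emp\to\sigma]$ and $\vdash Q:\emp$, so
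\rn{appC} concludes.\qedhere
\end{itemize}
\end{proof}

\begin{thm}[Completeness of $\sysV$ and $\sysU$]
\label{thm:complete}
A convergent term is typable in $\sysV$ and has a tight derivation in $\sysU$.
\end{thm}

\begin{proof}
Let $t\eta_\star\Downarrow a$, and take $T\in\Ty a$ as in (T1). By
Proposition~\ref{prop:inherit}, $\vdash t\eta_\star:T$. Applying
Lemma~\ref{lem:anti} once for each free variable of $t$, we obtain
$\Gamma\vdash t:T$ with $\Gamma(x)\in\Ty\star$ for all $x\in\dom\Gamma$. This
derivation does not use the added axiom, since $\star$ does not occur in $t$. In
$\sysU$ it is tight, since $\Ty\star=\{\tys\}$.
\end{proof}

\section{Equivalence of the Calculi and the Type Systems}
\label{sec:main}

The two results stated in the introduction, from \cite[Sections~7
and~8]{BKM26b}, now follow.

\begin{thm}[Equivalence and Exactness]
\label{thm:main}
For every term $t$, the following conditions are equivalent:
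\begin{enumerate}
\item $t$ is typable in $\sysV$;
\item $t$ is typable in $\sysU$;
\item $t$ is terminating in \VSC;
\item $t$ is terminating in \VSCne;
\item $t$ is terminating in \UCBV.
\end{enumerate}
Moreover, $t$ has a tight derivation with counters $(m,e)$ if and only if it has
a \UCBV-evaluation with exactly $m$ $\db$-steps and $e$ $\lsv$-steps. In that
case every maximal \UCBV-sequence from $t$ is such an evaluation.
\end{thm}

\begin{proof}
Each condition is equivalent to the convergence of $t$: the first two by
Theorems~\ref{thm:sound} and~\ref{thm:complete}, and the others by
Theorem~\ref{thm:termination}. If $t$ does not converge, it therefore has
neither a tight derivation nor an evaluation. If $t$ converges, it has a tight
derivation, and all its maximal sequences are evaluations. The counters of any
tight derivation and the step counts of any evaluation both equal the cost of
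$t$, by Theorems~\ref{thm:sound} and~\ref{thm:termination}.
\end{proof}

Call $t$ and $u$ \defn{observationally equivalent} in a calculus if no weak
context $\cW$ makes exactly one of $\cW\langle t\rangle$ and
$\cW\langle u\rangle$ terminating. This notion depends only on the set of
terminating terms.

\begin{cor}
\VSC, \VSCne\ and \UCBV\ have the same observational equivalence.
\end{cor}

\section{Conclusions}

Termination in the three calculi and typability in the two systems all express
that one closed program halts. The counters of system $\sysU$ also acquire a
direct meaning. The first is the number of calls that this program makes. The
second is the sum, over these calls, of the number of variables through which
the called abstraction has passed.

The invariance of step counts needs no diamond property, because the cost is
defined without reference to a reduction order. The argument does not reprove
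confluence or subject reduction, which have their own interest and for which we
refer to~\cite{BKM26b}. It is also specific to weak reduction:
Lemma~\ref{lem:ctx}(1) relies on the hole of a weak context being evaluated
exactly once in a halting run.

\appendix

\section{Arbitrary Frames}
\label{app:frames}

The choice $\fA=\emptyset$ is necessary in Theorem~\ref{thm:main}: the term
$x\,\Omega$ has no primary $(\{x\},\emptyset)$-step, yet it does not terminate
in \VSC. However, \cite[Section~7]{BKM26b} states its intermediate soundness and
completeness theorems for arbitrary frames. Our method covers this setting by a
change of valuation. Call $\Gamma$ \defn{appropriate} if $\Gamma(x)\neq\tys$ for
all $x\in\fA$.

\begin{prop}
Let $\fA\cap\fS=\emptyset$ and $\fv t\subseteq\fA\cup\fS$, and consider primary
$(\fA,\fS)$-reduction.
\begin{enumerate}
\item If $\Gamma\vdash^{(m,e)}t:T$ in $\sysU$ with $\Gamma$ appropriate, then
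$t$ is terminating. If the derivation is tight, then every evaluation of $t$ has
$m$ $\db$-steps and $e$ $\lsv$-steps.
\item If $t$ reaches an $(\fA,\fS,\napp)$-irreducible term by $m$ $\db$-steps
and $e$ $\lsv$-steps, then $t$ has a tight derivation with counters $(m,e)$ and
an appropriate environment.
\end{enumerate}
\end{prop}

\begin{proof}
For a closed abstraction $a$, let $\eta_a$ map $\fA$ to $a$ and all other
variables to $\star$. This valuation matches $(\fA,\fS)$.

(1) At $d=0$, the answer $a=\lambda y.\star$ realises every optional type except
$\tys$. So $\sem t{\eta_a}\neq\dvg$ by Proposition~\ref{prop:adequacy}. The same
then holds at $d=2$, where Proposition~\ref{prop:ucbv} gives termination.

Suppose that the derivation is tight, and keep $d=2$. Then
$\eta_a\Vdash^0\Gamma$ for every $a$, so $\sem t{\eta_a}$ has cost $(m,e)$ for
every $a$. Let an evaluation of $t$ end in $u$. The cost of $\sem u{\eta_a}$ is
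at most $(m,e)$. If $u$ had a $\mathsf{sub}$-step, it would have a
$\subk x\id$-step with $x\in\fA$. For $a=\id^{+k}$,
Proposition~\ref{prop:ucbv} would then make that cost at least $k+q$, which is
impossible for $k=(m,e)$. So $u$ is $(\fA,\fS,\napp)$-irreducible, and
Propositions~\ref{prop:nf} and~\ref{prop:ucbv} give the counts.

(2) Take $a=\lambda y.\Omega$. By Theorem~\ref{thm:main}, $\Omega$ is untypable,
so $\Ty a=\{\emp\}$. By Propositions~\ref{prop:nf} and~\ref{prop:ucbv},
$\sem t{\eta_a}\neq\dvg$. The proof of Theorem~\ref{thm:complete}, with $\eta_a$
in place of $\eta_\star$, gives a tight derivation with an appropriate
environment. Its counters are $(m,e)$ by item (1).
\end{proof}

In item (2), irreducibility has to include $\mathsf{sub}$-steps, and the
completeness statement of~\cite{BKM26b} should be read in this way when
$\fA\neq\emptyset$. For $x\in\fA$, the term $x\,\id$ has no primary step, but
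its tight derivations all assign $\tys$ to $x$. When $\fA=\emptyset$ the two
readings agree, by Remark~\ref{rem:sub}.

\end{document}
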